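\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cat}{\mathscr C}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nil}{\mathfrak n}
\newcommand{\qd}{\mathsf d}
\newcommand{\mt}{\mathsf t}
\newcommand{\J}{\mathsf J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\brk}[1]{\left\langle #1\right\rangle}
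\numberwithin{equation}{section}

\begin{document}

\title[Holonomy invariants from $\sll(2|2)$]{Non-abelian holonomy invariants from the special linear Lie superalgebra $\sll(2|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use quantum $\sll(2|2)$ to construct invariants of links with a flat $SL_2(\C)$-connection in which the quantum parameter $q$ is an indeterminate. They are Laurent polynomials up to an explicit factor, and for knots they deform the square of the twisted Reidemeister torsion. At roots of unity they give surgery invariants of closed $3$-manifolds with a flat connection, including all closed hyperbolic manifolds. For surgeries on knots we compute the leading term of these invariants at large prime orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modified traces (m-traces) turn representations of vanishing quantum dimension into invariants of links \cite{GPT} and of $3$-manifolds \cite{CGP}. Anghel, Geer and Patureau-Mirand \cite{AGP} applied them to the \emph{perturbative} modules over quantum $\sll(m|n)$, $m\neq n$, which are the deformations of classical modules. These modules give link polynomials for generic $q$, and the aim of \cite{AGP} is to pass from them to $3$-manifolds as one does for the colored Jones polynomial. The manifolds carry a flat connection with abelian structure group. The same holds in later work on superalgebras such as \cite{PY}.

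Hyperbolic geometry calls for the non-abelian group $G=SL_2(\C)$. Quantum invariants of flat $G$-connections were constructed by Baseilhac and Benedetti \cite{BB}, Kashaev and Reshetikhin \cite{KR}, and Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR}. There the connection is encoded in the large center of a quantum group at a root of unity, so $q$ cannot vary.

In this paper we show that the case $m=n=2$, which \cite{AGP} excludes, has a generic parameter and non-abelian holonomy at the same time. A \emph{color} is a pair $c=(u,v)$ of integers with $u>|v|$. For $g\in G$ set
\begin{equation}\label{E:d}
\begin{gathered}
|c|=u+v+1,\qquad D_g(n)=\tr g-q^{2n}-q^{-2n},\\
\qd_g(c)=(-1)^{|c|}\Big(\frac1{D_g(u)}-\frac1{D_g(v)}\Big).
\end{gathered}
\end{equation}
A \emph{colored $G$-link} is a non-empty framed link $L\subset S^3$, with a color on each component and a representation $\rho:\pi_1(S^3\setminus L)\to G$ under which no meridian has trace $2$. Our first result is proved in Subsection \ref{SS:link}.

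\begin{theoremi}[Link polynomials with holonomy]\label{T1}
Quantum $\sll(2|2)$ defines an invariant $\J(L,\rho)\in\C(q)$ of colored $G$-links up to isotopy and conjugation. If a component has color $c$ and meridian $g$, then $\J(L,\rho)/\qd_g(c)$ is a Laurent polynomial. It lies in $\OO[q^{\pm1}]$ whenever $\rho$ takes values in $SL_2(\OO)$ for an integrally closed subring $\OO\subset\C$.
\end{theoremi}

There is no phase ambiguity. For diagonal $\rho$ one recovers the colored Links--Gould invariants of $\gl(2|2)$. Let $W_{K,\rho}(t)$ be Wada's twisted Alexander polynomial \cite{Wa}. In Subsection \ref{SS:limit} we prove:

\begin{theoremi}[Classical limit]\label{T2}
For a knot $K$ of color $c=(u,v)$,
$$\lim_{q\to1}\frac{\J(K,\rho)}{(q-q^{-1})^2}=(-1)^{|c|}(u^2-v^2)\,W_{K,\rho}(1)^2 .$$
\end{theoremi}

The holonomy of a hyperbolic knot has a unique lift to $G$ with meridians of trace $-2$. This gives:

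\begin{corollaryi}[Hyperbolic knots]\label{C3}
For each color, the complete hyperbolic structure of a knot determines a Laurent polynomial in $q$ with coefficients in the trace field. Its value at $q=1$ is $16\,W_{K,\rho}(1)^2$.
\end{corollaryi}

Next let $\xi$ be a root of unity such that $\xi^2$ has order $\ell\ge2$, with $4\nmid\ell$. Call $g\in G$ \emph{generic} if its eigenvalues are not $\ell$-th roots of unity, and \emph{strongly generic} if they are not roots of unity at all. In Section \ref{S:3mfd} we prove:

\begin{theoremi}[Invariants of $3$-manifolds]\label{T4}
Let $M$ be a closed connected oriented $3$-manifold and $T\subset M$ a possibly empty colored framed link. Let $\rho:\pi_1(M\setminus T)\to G$ send the meridians of $T$ to generic elements, and suppose its image contains a strongly generic element. Then the surgery formula \eqref{E:Z}, built from the values of $\J$ at $q=\xi$, defines an invariant $Z_\xi(M,T,\rho)\in\C$.
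\end{theoremi}

This applies to every closed hyperbolic manifold with a lift of its holonomy. Let $\tau(M,\rho)$ be the Reidemeister torsion, set to $0$ if $\rho$ is not acyclic.

\begin{theoremi}[Leading term]\label{T5}
Let $M$ be the surgery on a knot with integer coefficient $p\neq0$, and let $\rho:\pi_1(M)\to SL_2(\overline{\mathbb Q})$ send its meridian to a strongly generic element. If $\xi$ has sufficiently large prime order $\ell$, then in every valuation ring of $\overline{\mathbb Q}$ above $\ell$,
$$Z_\xi(M,\emptyset,\rho)\equiv(\xi^2-1)^2\,\frac{\tau(M,\rho)^2}{p^2}\pmod{(\xi^2-1)^3}.$$
In particular, $Z_\xi(M,\emptyset,\rho)\ne0$ for large prime $\ell$ if $M$ is hyperbolic and $\rho$ lifts its holonomy.
\end{theoremi}

Let us describe the construction and its sources. Twisting a Drinfeld double by automorphisms produces a crossed braided category in the sense of Turaev \cite{Tu}; see Virelizier \cite{Vi} and Panaite and Staic \cite{PS}. L\'opez Neumann showed that the automorphisms of an exterior algebra lead to twisted torsion \cite{LN}, and twisting by tori is used in \cite{LNV,GK}. The $SL_2$ symmetry of $\mathfrak{psl}(2|2)$ is classical, and appears at the quantum level in \cite{BK}. Our starting point is that, for one choice of Borel subalgebra, this symmetry acts linearly by Hopf automorphisms on the quantum nilpotent part, for every $q$. The finite dimensional modules can then be twisted. We renormalize as in \cite{GPT} and adapt the computable presentations of \cite{CGP}. No representation theory at $\xi$ is needed for Theorem \ref{T4}. To our knowledge these are the first invariants of non-abelian connections which are polynomials in a quantum parameter.

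We expect $Z_\xi$ to be the $PSU(2|2)$ Chern--Simons partition function of \cite{MW} with a flat background for the outer automorphism group. We do not prove this, and we do not construct a TQFT. The conjectures of \cite{AGP}, which concern $m\neq n$, are not addressed here.

\section{Preliminaries}

\subsection{The Lie superalgebra $\sll(2|2)$}
Order a basis of $\C^{2|2}$ as odd, even, even, odd. The simple roots are
$$\beta_1=\delta_1-\varepsilon_1,\qquad\alpha=\varepsilon_1-\varepsilon_2,\qquad\beta_2=\varepsilon_2-\delta_2 .$$
The difference $\beta_2-\beta_1$ is the supertrace, which is orthogonal to all roots. Let $P$ be the quotient of the root lattice by this element, $\beta$ the common image of $\beta_1$ and $\beta_2$, and $\gamma=\alpha+\beta$. Then
$$P=\Z\beta\oplus\Z\gamma,\qquad\brk{\beta,\beta}=\brk{\gamma,\gamma}=0,\qquad\brk{\beta,\gamma}=-1 .$$
The odd positive roots become $\beta,\beta,\gamma,\gamma$, the even ones become $\gamma\pm\beta$, and the Weyl vector becomes $-\beta$. Write $|\mu|$ for the parity of $\mu\in P$, and put
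$$\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{\brk{\mu,\nu}},\qquad\varpi(\mu)=(-1)^{|\mu|}q^{-2\brk{\beta,\mu}}.$$
Inside $\chi$, a homogeneous vector stands for its weight.

\subsection{The quantum nilpotent part}
Let $\K=\C(q)$, and give $P$-graded $\K$-vector spaces the braiding $\chi$. Let $B$ be the Nichols algebra on primitive generators $x_0,x_1,x_2$ of weights $-\alpha,-\beta,-\beta$. This is the negative part of $U_q\sll(2|2)$. It has a PBW basis of the classical size \cite{Y1}, and for $a,b\in\{1,2\}$ it satisfies
\begin{equation}\label{E:rel}
x_ax_b+x_bx_a=0,\qquad x_0^2x_a-(q+q^{-1})x_0x_ax_0+x_ax_0^2=0 .
\end{equation}
Let $G$ fix $x_0$ and act on the span of $x_1,x_2$ by its standard representation. This action preserves weights, hence the braiding. So \emph{$G$ acts on $B$ by graded Hopf automorphisms}.

\subsection{Twisted Yetter--Drinfeld modules}\label{SS:YD}

\begin{definition}[The category $\cat$]
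Let $g\in G$. A \emph{$g$-twisted module} is a graded $B$-module $V$ with a graded coaction $\delta(y)=y_{-1}\otimes y_0$ such that, for homogeneous primitive $x\in B$,
\begin{multline}\label{E:YD}
\delta(xy)=xy_{-1}\otimes y_0+\chi(x,y_{-1})\,y_{-1}\otimes xy_0\\
-\chi(x,y)\chi(y_0,x)\,y_{-1}g(x)\otimes y_0 .
\end{multline}
Let $\cat_g$ be the category of finite dimensional $g$-twisted modules, and $\cat=\bigoplus_g\cat_g$.
\end{definition}

These are generalized Yetter--Drinfeld modules over the bosonization of $B$, and we recall their standard structure \cite{PS,Vi}. The tensor product of $B$-modules makes $\cat$ a locally finite abelian rigid monoidal category, graded by $G$. For $h\in G$, let ${}^hV\in\cat_{hgh^{-1}}$ be the space $V$, with $x$ acting as $h^{-1}(x)$ and with coaction $(h\otimes\Id)\delta$. For $V\in\cat_g$, the maps
$$b_{V,V'}:V\otimes V'\to{}^gV'\otimes V,\qquad y\otimes w\mapsto\chi(y_0,w)\,g^{-1}(y_{-1})w\otimes y_0$$
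form a $G$-crossed braiding. The character $\varpi$ satisfies $\varpi(x_i)=\chi(x_i,x_i)^{-1}$. It is therefore a $G$-fixed pivot of the bosonization, and makes $\cat$ pivotal. We write $\ptr$ for the right partial trace.

The \emph{Verma module} $M_g(\lambda)=Bv_\lambda$ is the $g$-twisted module freely generated by a vector of weight $\lambda$ with $\delta(v_\lambda)=1\otimes v_\lambda$. Let $\mathsf S_g:M_g(\lambda)\to B$ be the coefficient of $v_\lambda$ in the coaction. Its kernel is the unique maximal subobject, and we denote the quotient by $L_g(\lambda)$. Every simple object of $\cat_g$ has this form. The formula $xv_\lambda\mapsto h(x)v_\lambda$ gives isomorphisms
$$\phi_h:{}^hL_g(\lambda)\to L_{hgh^{-1}}(\lambda),\qquad\phi_h\phi_{h'}=\phi_{hh'} ,$$
and likewise for Verma modules. This subsection applies equally to specializations of $B$ at a complex value of $q$.

\section{Typical modules with holonomy}

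\subsection{Simple typical modules}
Call $g\in G$ \emph{typical} if $\tr g\neq2$. For a color $c=(u,v)$ let
\begin{gather*}
\lambda_c=u\gamma+(v+1)\beta,\qquad V_g(c)=L_g(\lambda_c),\\
A_c=e^{u\gamma+v\beta}+e^{-u\gamma-v\beta}-e^{v\gamma+u\beta}-e^{-v\gamma-u\beta}.
\end{gather*}

\begin{proposition}[Characters]\label{P:char}
Let $g$ be typical. The simple objects of $\cat_g$ are the $V_g(c)$. If $h$ commutes with $g$, then
\begin{multline}\label{E:char}
\sum_{\nu}(-1)^{|\nu|}\tr\big(\phi_h\,|\,V_g(c)_\nu\big)e^\nu\\
=(-1)^{|c|}\frac{A_c}{A_{(1,0)}}(\tr h-e^\beta-e^{-\beta})(\tr h-e^\gamma-e^{-\gamma}).
\end{multline}
\end{proposition}

\begin{proof}
First let $g=\operatorname{diag}(m,m^{-1})$ with $m\neq1$. Write $\delta(y)=1\otimes y+\sum_ix_i\otimes e_iy+\cdots$. Since $B$ is a Nichols algebra, the coaction amounts to an action of the dual Nichols algebra, generated by the $e_i$. If $\nu_j$ is the weight of $x_j$, then on vectors of weight $\mu$ Equation \eqref{E:YD} reads
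$$e_ix_j-\chi(x_j,x_i)x_je_i=\delta_{ij}\big(1-m_j\,q^{2\brk{\nu_j,\mu}}\big),\qquad(m_0,m_1,m_2)=(1,m,m^{-1}).$$
After rescaling the generators by Cartan elements, these are the relations of $U_q\sll(2|2)$. Thus $L_g(\lambda)$ is a simple highest weight module of $U_q\gl(2|2)$, whose weight involves $m$.

Write $\lambda-\beta=u\gamma+v\beta$. The four factors of the typicality criterion are $1-m^{\pm1}q^{2u}$ and $1-m^{\pm1}q^{2v}$, and none is zero. So odd reflections \cite{Y2} carry the module to the distinguished Borel without changing its shifted highest weight, and there it is induced from the even part \cite{Zh}. (The criterion of \cite{Zh} is an identity in the Cartan part, so it holds for any $m$; compare \cite[Section 3.1]{AGP}.) Hence $L_g(\lambda)$ is finite dimensional exactly when the shifted weight is regular dominant for the even part, that is, when $u-v>0$ and $u+v>0$. Its character is then given by Kac's typical character formula. For diagonal $h$, the map $\phi_h$ records the number of factors $x_1$ minus the number of factors $x_2$, and Kac's formula becomes \eqref{E:char}. For $g=-1$, both sides are regular class functions of $h$, so the formula holds for all $h\in G$.

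By conjugation, it remains to treat a non-diagonalizable $g$ of trace $-2$. On each weight space, the rank of $\mathsf S_g$ is a lower semicontinuous class function of $g$. The element $-1$ lies in the closure of the conjugacy class of $g$, so the rank at $g$ is at least the rank at $-1$. Therefore $L_g(\lambda)$ is infinite dimensional unless $\lambda=\lambda_c$ for a color $c$. For $\lambda=\lambda_c$, the rank is constant on the dense set of diagonalizable typical elements, which gives the opposite inequality. So $V_g(c)$ and $V_{-1}(c)$ have the same weight multiplicities. Finally, an element $h$ commuting with $g$ is $\pm1$ times a unipotent, and $\phi_h$ has the same traces as $\phi_{\pm1}$.
\end{proof}

The smallest module, $V_g(1,0)$, has dimension $16$.

\subsection{Ribbon structure}
For $Y\in\cat_g$ let $\theta_Y=\ptr(b_{Y,Y}):Y\to{}^gY$. If $h$ is typical and commutes with $g$, and $V'=V_h(c')$, define the open Hopf link
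$$\Phi^{h,c'}_Y=\ptr\big(b_{V',Y}\circ(\phi_g\otimes\Id)\circ b_{Y,V'}\big):Y\to{}^hY .$$
Both maps are natural in $Y\in\cat_g$. For $c=(u,v)$ and $c'=(u',v')$ put
\begin{gather*}
\theta_c=q^{-2uv},\\
H(c,c')=q^{2(uu'+vv')}+q^{-2(uu'+vv')}-q^{2(uv'+vu')}-q^{-2(uv'+vu')}.
\end{gather*}

\begin{lemma}\label{L:Hopf}
Let $g$ be typical. On the highest weight vector of $V_g(c)$, the map $\theta$ acts by $\theta_c$ and the map $\Phi^{h,c'}$ acts by
$$(-1)^{|c|+|c'|}\,H(c,c')/\qd_g(c).$$
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_c$. The braiding sends $v_\lambda\otimes w$ to $\chi(\lambda,w)\,w\otimes v_\lambda$. So $\theta$ acts by $\chi(\lambda,\lambda)\varpi(\lambda)=q^{-2uv}$.

If $w$ has weight $\nu$, the double crossing sends $v_\lambda\otimes w$ to $q^{2\brk{\lambda,\nu}}v_\lambda\otimes\phi_gw$, plus terms whose second factor has another weight. These terms do not contribute to the partial trace. The second scalar is thus \eqref{E:char}, for $\phi_g$ acting on $V_h(c')$, evaluated at $e^\nu=q^{2\brk{u\gamma+v\beta,\nu}}$. This evaluation sends $A_{c'}$ to $-H(c,c')$, sends $A_{(1,0)}$ to $D_g(u)-D_g(v)$, and sends the last two factors to $D_g(u)D_g(v)$.
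\end{proof}

Equation \eqref{E:char} is symmetric under $\nu\mapsto-\nu$, and it shows that the centralizer of $g$ acts trivially on the lowest weight line. So there are isomorphisms $V_g(c)^*\simeq V_{g^{-1}}(c)$ commuting with all the $\phi_h$. It follows that the left and right positive curls on $V_g(c)$ both equal $\theta_c$.

The Reshetikhin--Turaev functor for tangles with a flat connection \cite{Tu,TV} is therefore defined on these modules. An arc with color $c$ and typical meridian $g$ carries $V_g(c)$, a positive crossing gives
$$(\phi_g\otimes\Id)\circ b:V_g(c)\otimes V_h(c')\to V_{ghg^{-1}}(c')\otimes V_g(c),$$
and cups and caps come from the pivotal structure. The functor is compatible with global conjugation through the $\phi_h$, and with reversal of components through the isomorphisms above.

\subsection{Generic semisimplicity}

\begin{proposition}\label{P:ss}
If $g$ is typical, then $\cat_g$ is semisimple.
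\end{proposition}

\begin{proof}
The element $-1$ is central and typical, and acts on $B$ by parity. So $\Phi^{-1,c'}$, followed by the parity operator, is a natural endomorphism of the identity of $\cat_g$. By Lemma \ref{L:Hopf}, the scalars by which these endomorphisms act on $V_g(c)$ determine
$$\frac{H(c,(2,\pm1))}{H(c,(1,0))}=1+q^{2(u\pm v)}+q^{-2(u\pm v)},$$
and hence determine $c$. Thus every object is a direct sum of objects whose composition factors are all isomorphic.

Suppose all factors of $Y$ are $V_g(c)$. Then $Y$ is generated by its weight space of weight $\lambda_c$, on which the coaction is trivial. A non-zero vector of this space generates a quotient of $M_g(\lambda_c)$. That quotient contains the weight $\lambda_c$ once, so it is simple.
\end{proof}

\subsection{The m-trace}
A right m-trace on the projective objects is a family of linear forms $\mt_Y$ on their endomorphism spaces, such that $\mt(ff')=\mt(f'f)$ and $\mt_{Y\otimes Y'}=\mt_Y\circ\ptr$.

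\begin{proposition}\label{P:trace}
There is a right m-trace on the projective objects of $\cat$ with $\mt(\Id_{V_g(c)})=\qd_g(c)$ for all typical $g$ and all colors $c$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:ss} the objects $V=V_g(c)$ are projective. Any $Y$ is a quotient of $Y\otimes V^*\otimes V$, so $\cat$ has enough projectives.

By \cite[Corollary 5.6]{GKP}, a locally finite pivotal tensor category with enough projectives has a non-zero right m-trace on them if it is unimodular. (All simple objects of $\cat$ are absolutely simple, so we may extend scalars to apply this.) The socle of the projective cover of the unit is invertible, so it is a one dimensional object of $\cat_1$. By \eqref{E:YD} its weight is orthogonal to $\alpha$ and $\beta$, hence is zero. Thus $\cat$ is unimodular.

Cyclicity, applied to the double crossing of $V_g(c)$ and $V_{-1}(1,0)$, together with Lemma \ref{L:Hopf}, shows that $\mt(\Id_{V_g(c)})/\qd_g(c)$ is independent of $g$ and $c$. This constant is non-zero, since $V_g(c)$ generates the ideal of projectives. We rescale it to $1$.
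\end{proof}

\section{The link invariants}

\subsection{Definition and integrality}\label{SS:link}

\begin{definition}
Write a colored $G$-link as the right closure of a tangle, whose value is an endomorphism $f$ of a non-empty tensor product $Y$ of typical modules and their duals. Set $\J(L,\rho)=\mt_Y(f)$.
\end{definition}

Let $k\subset\C$ be a field containing the entries of $\rho$. Let $R\subset k(q)$ be either $k[q^{\pm1}]$, or a valuation ring of $k(q)$ containing $q^{\pm1}$ and these entries. Let $B_R$ be the $R$-subalgebra of $B$ generated by the $x_i$.

\begin{lemma}[Lattices]\label{L:lattice}
The $R$-modules $B_Rv_{\lambda_c}\subset V_g(c)$ are free of full rank. The values of tangles preserve the tensor products of these lattices and their duals.
\end{lemma}

\begin{proof}
Finitely generated torsion free $R$-modules are free. The algebra $B_R$ is stable under the coproduct, the antipode, its inverse and the image of $\rho$. By \eqref{E:YD} the coaction maps $B_Rv_{\lambda_c}$ into $B_R\otimes B_Rv_{\lambda_c}$. So crossings and their inverses preserve the lattices. Cups and caps do as well, because $\varpi$ takes unit values.
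\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C3}]
By the partial trace property, $\mt_Y(f)=\qd_g(c)\brk L$, where $\brk L$ is the scalar of the $(1,1)$-tangle obtained by leaving only the first strand open. Up to isotopy and conjugation, this tangle depends only on $(L,\rho)$ and the open component. Any two components can be made the first two strands of one closure. Conjugating $f$ by a crossing exchanges them, and cyclicity shows that $\J$ is well defined.

By Lemma \ref{L:lattice}, $\brk L\in k[q^{\pm1}]$. If $k$ is the fraction field of $\OO$, then $\brk L$ lies in every valuation ring of $k(q)$ containing $\OO[q^{\pm1}]$. The latter ring is integrally closed, so it contains $\brk L$.

The construction commutes with field automorphisms of $\C$. An automorphism fixing the traces of an irreducible $\rho$ sends it to a conjugate representation, and so fixes the coefficients of $\brk L$. With Theorem \ref{T2}, this gives Corollary \ref{C3} for the polynomial $\brk K$ of the zero framed knot.
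\end{proof}

\begin{remark}
For diagonal holonomies, the crossing differs from the usual braiding of $U_q\gl(2|2)$-modules by a diagonal twist. The color $(1,0)$ then gives the Links--Gould invariant $LG^{2,2}$, whose second variable comes from the eigenvalue of the meridian.
\end{remark}

\subsection{The classical limit}\label{SS:limit}
For $\xi\in\C^*$ let $B_\xi=B_R/(q-\xi)$, with $R=\C[q^{\pm1}]$. Fix a weight $\lambda$ and a conjugacy class in $G$. A \emph{system} is a family $N_g$ of non-zero finite dimensional quotients of the $g$-twisted Verma modules $B_\xi v_\lambda$, indexed by this class and preserved by the $\phi_h$. The specializations of the lattices of Lemma \ref{L:lattice} form a system.

\begin{lemma}\label{L:system}
Present a knot with a representation as a closed braid, and evaluate the braid on a system. Then the partial trace over all strands but the first is a scalar which does not depend on the system.
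\end{lemma}

\begin{proof}
It is a scalar because $N_g$ is generated by its highest weight line. A family of morphisms $N_g\to N'_g$ commuting with the $\phi_h$ passes over and under crossings. It can therefore be slid from one end of the long knot to the other, so the two scalars agree if the morphisms are non-zero. Any two systems are quotients of a third, namely the image of the Verma modules in their direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{E:rel} and the PBW theorem, $B_1=U(\nil)$ for the negative nilpotent subalgebra $\nil$ of $\sll(2|2)$. Its odd part $\nil_{\bar1}$ has basis $x_1,x_2,[x_0,x_1],[x_0,x_2]$, so it is two copies of the standard representation of $G$. Its even part $\nil_{\bar0}$ is fixed by $G$. By \eqref{E:YD} the coaction is trivial on $\nil_{\bar0}v_\lambda$, where $\lambda=\lambda_c$. Hence
$$N_g=U(\nil)v_\lambda\big/U(\nil)\nil_{\bar0}v_\lambda$$
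is a system, and by Lemma \ref{L:system} it computes $\brk K$ at $q=1$. Take a braid with $n$ strands and writhe $w$. Changing the parity of $v_\lambda$ multiplies the result by $(-1)^{w+n-1}=1$, so we may treat $v_\lambda$ as even.

The crossings preserve the total PBW filtration. Our scalar is the supertrace of the braid composed with the projection of the first factor onto $v_\lambda$, so it can be computed on the associated graded. There $N_g$ becomes the exterior algebra of $\nil_{\bar1}$. By \eqref{E:YD}, a positive crossing becomes the map of exterior algebras induced by
$$(y,y')\mapsto\big((1-g)y+gy',\ y\big),\qquad y,y'\in\nil_{\bar1}.$$
Let $\mathsf B$ be the matrix of the braid on $(\C^2)^n$ given by the same formula, and $\mathsf B'$ the result of deleting its first block row and column. The supertrace of $\Lambda^*\mathsf B'$ is $\det(1-\mathsf B')$. As $\nil_{\bar1}=\C^2\oplus\C^2$, we obtain $\brk K|_{q=1}=\det(1-\mathsf B')^2$.

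On an arc with meridian $g$, make the invertible substitution $z=(1-g)y$. The crossing becomes
$$(z,z')\mapsto\big((1-ghg^{-1})z+gz',\ z\big),$$
which is the Fox Jacobian of $(g,h)\mapsto(ghg^{-1},g)$. By the definition of Wada's invariant, $\det(1-\mathsf B')=\pm(2-\tr g)\,W_{K,\rho}(1)$. Finally,
\[\lim_{q\to1}\frac{\qd_g(c)}{(q-q^{-1})^2}=(-1)^{|c|}\frac{u^2-v^2}{(2-\tr g)^2}.\qedhere\]
\end{proof}

\subsection{An example}
Let $K$ be the trefoil, presented as the closure of $\sigma_1^3$ and colored by $(1,0)$. Let $\rho$ be irreducible with meridians of trace $-2$. The product $g$ of the two meridians satisfies $\tr g=1$ and $g^3=-1$. By \eqref{E:char}, the braid acts on
$$V_g(1,0)^{\oplus2}\oplus V_g(2,0)^{\oplus2}\oplus V_g(2,1)\oplus V_g(2,-1).$$
Its square consists of three full twists, so it acts on the isotypic component of $c$ by $(-1)^{|c|}\theta_c^3$. Put $y=q^2+q^{-2}$. Then, for some constants $a_1,a_2\in\C$ and some $E=\pm q^6\pm q^{-6}$,
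$$\J(K,\rho)=\frac{E+a_2}{3-y^2}+\frac{a_1-E}{1-y}+a_1+a_2 .$$
By Theorem \ref{T1} there are no poles at $y^2=3$ or $y=1$. This forces $a_2=0$, $E=\epsilon(y^3-3y)$ and $a_1=-2\epsilon$, with $\epsilon=\pm1$. So $\J(K,\rho)=\epsilon(y^2-4)$. Since $W_{K,\rho}(t)=1+t^2$, this agrees with Theorem \ref{T2} for $\epsilon=1$, and
$$\J(K,\rho)=(q^2-q^{-2})^2 .$$

\section{The invariants of $3$-manifolds}\label{S:3mfd}

In this section $\zeta=\xi^2$ has order $\ell\ge2$ and $4\nmid\ell$. If $g$ is generic, then every $D_g(n)$ is non-zero at $q=\xi$, so every $\qd_g(c)$ is regular there.

\subsection{Kirby color and non-degeneracy}
Choose a set $\mathcal A$ of colors which maps bijectively onto $(\Z/\ell)^2$. Let $L=L_1\cup\dots\cup L_n$ be a surgery presentation of $(M,T,\rho)$, and let $g_i$ be the image of a meridian of $L_i$.

\begin{definition}[Computable presentation]
The presentation is \emph{computable} if all meridians of $L\cup T$ are generic and at least one is strongly generic. Its \emph{value} is then
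\begin{equation}\label{E:Z}
Z_\xi=(-4\ell)^{-n}\sum_{c_1,\dots,c_n\in\mathcal A}\ \Big(\prod_i\qd_{g_i}(c_i)\Big)\,\J\big(L(c_1,\dots,c_n)\cup T,\rho\big)\Big|_{q=\xi}.
\end{equation}
\end{definition}

Each term is regular at $\xi$ by Theorem \ref{T1}. The next identity plays the role of the non-degeneracy condition of \cite{CGP,AGP}.

\begin{lemma}[Gauss sum]\label{L:Gauss}
Let $g$ be generic, $c$ any color and $\epsilon=\pm1$. At $q=\xi$,
$$\sum_{c'\in\mathcal A}(-1)^{|c|+|c'|}\,\qd_g(c')\,\theta_c^\epsilon\theta_{c'}^\epsilon\,H(c,c')=-4\ell\,\qd_g(c).$$
\end{lemma}

\begin{proof}
The function $r(u',v')=D_g(u')^{-1}-D_g(v')^{-1}$ on $(\Z/\ell)^2$ is even, and changes sign when $u'$ and $v'$ are exchanged. So the four terms of $H$ contribute equally, and the left side is
$$-4(-1)^{|c|}\zeta^{-\epsilon uv}\sum_{u',v'}r(u',v')\,\zeta^{-\epsilon u'v'+uv'+vu'} .$$
In the part containing $D_g(u')^{-1}$, summing over $v'$ forces $u'=\epsilon u$ and gives $\ell\,\zeta^{\epsilon uv}D_g(u)^{-1}$. The other part is symmetric.
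\end{proof}

A \emph{blow-up} adds to $L$ an unknot of framing $\epsilon=\pm1$ around some strands of $L\cup T$, and gives these strands $\epsilon$ full twists.

\begin{lemma}[Fenn--Rourke move]\label{L:FR}
Two computable presentations related by a blow-up have the same value.
\end{lemma}

\begin{proof}
Fix the colors of all components except the new unknot $U$. Let $Y\in\cat_g$ be the object carried by the strands through $U$. Since $\rho$ extends over the surgery, the meridian of $U$, suitably oriented, is $h=g^{-\epsilon}$. In particular $g$ is generic and $\qd_h=\qd_g$.

Write the link without $U$ as the closure of an endomorphism $f$ of $Y$. By Proposition \ref{P:ss}, $Y=\bigoplus_cV_g(c)\otimes E_c$ and $f=\bigoplus_c\Id\otimes f_c$. Each $\tr f_c\in\K$ is a sum of eigenvalues of $f$. By Lemma \ref{L:lattice} these are integral over $\C[q^{\pm1}]$, so $\tr f_c$ is a Laurent polynomial. The invariant of this link is $\sum_c\qd_g(c)\tr f_c$.

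Adding the twists and the unknot, colored by $c'$, composes $f$ with the natural endomorphism $\theta_{c'}^\epsilon\,\theta^\epsilon\circ\Phi^{h,c'}$ of $Y$. By Lemma \ref{L:Hopf} the invariant becomes
$$\sum_c(-1)^{|c|+|c'|}\theta_c^\epsilon\theta_{c'}^\epsilon\,H(c,c')\tr f_c .$$
Multiply by $\qd_g(c')$ and sum over $c'\in\mathcal A$. All terms are regular at $\xi$, so we may apply Lemma \ref{L:Gauss} to each $c$. The result is $-4\ell$ times the first invariant at $q=\xi$.
\end{proof}

\subsection{Kirby calculus}
The intermediate steps in a sequence of Kirby moves need not be computable. We correct them using the following observation.

\begin{lemma}\label{L:power}
If $h$ is strongly generic and $g\in G$, then $gh^j$ is generic for all but finitely many $j\in\Z$.
\end{lemma}

\begin{proof}
We have $\tr(gh^j)=a_+m^j+a_-m^{-j}$, where $m$ is not a root of unity. If $(a_+,a_-)\ne(0,0)$, each of the finitely many non-generic traces occurs at most twice. Otherwise the eigenvalues are $\pm\sqrt{-1}$, and $gh^j$ is generic because $4\nmid\ell$.
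\end{proof}

\begin{lemma}[Sliding property]\label{L:slide}
Let $K$ be a component of $L$, and suppose another component $C$ of $L\cup T$ has strongly generic meridian. Slide finitely many strands of components other than $K$ over $K$. If the initial and final presentations are computable, they have the same value.
\end{lemma}

\begin{proof}
The slid strands run parallel to $K$ inside a thin tube. There are disjoint discs, each meeting this tube once or twice, such that blow-ups along their boundaries turn $K$ into an unknot of framing $1$. We take them disjoint from the sliding bands.

Near each disc, isotope an arc of $C$ into a small coil with $j$ turns, and enlarge the disc so that all these turns pierce it in the same direction. The effect of the blow-up on the framed knot $K$ is unchanged. In each of the two presentations, the holonomy around the disc now has the form $gh^j$, where $h$ is a meridian of $C$ and $g$ does not depend on $j$. By Lemma \ref{L:power}, for large $j$ all these blow-ups preserve computability in both presentations. By Lemma \ref{L:FR} they preserve the values.

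The resulting presentations still differ by slides over $K$, which is now an unknot of framing $1$. Blowing down $K$ in each gives isotopic links with the same representation, and Lemma \ref{L:FR} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A presentation is determined by its dual framed link $J\subset M\setminus T$, on which surgery yields $S^3$. The holonomy of the component $J_i$ is conjugate to $g_i^{\pm1}$. Passing $J_i$ through $T$ corresponds to sliding $T$ over $L_i$, and does not change the conjugacy classes of the other holonomies.

{\bf Step 1: a component $C$ of $T$ has strongly generic meridian.}
Winding $J_i$ around $C$ multiplies its holonomy by a power of this meridian. By Lemma \ref{L:power}, every dual link can be isotoped in $M$ to a computable position.

Two computable positions of one dual link differ, up to isotopy in $M\setminus T$, by crossing changes with $T$ along disjoint arcs. Make all the changes on $J_1$ at once, then those on $J_2$, and so on. After each stage every component has its initial or its final holonomy, so the presentation is computable. By Lemma \ref{L:slide}, the value depends only on the isotopy class of $J$ in $M$.

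By Kirby's theorem (see \cite{Ro}), any two such classes are related by adding or removing a small unknot of framing $\pm1$, and by handle slides. For the first move, position the unknot as a meridian of $C$ and apply Lemma \ref{L:FR}. A slide of $L_1$ over $L_2$ replaces $J_2$ by a band sum with a parallel of $J_1$. With suitable base paths, it changes the holonomy $g_2$ into $g_2g_1^{\pm1}$. First make all $J_i$ with $i\neq2$ generic. Then wind $J_2$ around $C$, away from the band, until its holonomies before and after the slide are both generic. Now Lemma \ref{L:slide} applies.

{\bf Step 2: the general case.}
Let $\kappa\subset M\setminus T$ be a framed knot with strongly generic holonomy; one exists by hypothesis. Let $M_\kappa$ be the surgered manifold and $\kappa^*$ the dual knot, whose meridian is strongly generic. Apply Step 1 to $(M_\kappa,T\cup\kappa^*)$ for each color of $\kappa^*$. It shows that computable presentations of $(M,T,\rho)$ whose dual link contains $\kappa$ exist, and that they all have the same value $Z_\kappa$.

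Given two such knots $\kappa$ and $\kappa'$, make them disjoint. The same argument, after surgery on both, gives a computable presentation whose dual link contains both. Hence $Z_\kappa=Z_{\kappa'}$. Unless we are in the case of Step 1, the dual link of every computable presentation contains such a knot.
\end{proof}

\begin{remark}\label{R:A}
The invariant does not depend on $\mathcal A$. Indeed, Lemma \ref{L:FR} holds with a separate choice of $\mathcal A$ on each component. The proof of Lemma \ref{L:slide}, with no strand slid, shows that the choice on $K$ is irrelevant. Apply this to each component of a computable presentation with two strongly generic meridians.
\end{remark}

\subsection{The leading term}
Let $M$ be the $p$-surgery on $K$, let $\rho$ be as in Theorem \ref{T5}, and let $g$ be the image of the meridian. Let $\xi$ have prime order $\ell>3$ and let $\OO$ be a valuation ring of $\overline{\mathbb Q}$ above $\ell$. We take $\ell$ so large that the entries of $\rho$ lie in $\OO$, and that $p$ and $2-\tr g$ are units. By Remark \ref{R:A} we may assume that $|c|$ is even for all $c\in\mathcal A$. Write $\brk K_c$ for the polynomial of $K$ with color $c$ and framing zero.

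\begin{lemma}\label{L:poly}
There is $Q_0\in\OO[s,t]$ with $\brk K_c(\xi)=Q_0(\zeta^u,\zeta^v)$ for all $c=(u,v)\in\mathcal A$.
\end{lemma}

\begin{proof}
At $q=\xi$, the relations \eqref{E:rel} present the distinguished pre-Nichols algebra of \cite{An}. It maps onto $B_\xi$ and has the same graded dimension, so it equals $B_\xi$. By \cite{An}, the $\ell$-th powers of the two even root vectors generate a normal Hopf subalgebra $\mathcal Z$, the quotient $\mathfrak b=B_\xi/B_\xi\mathcal Z^+$ is the finite dimensional Nichols algebra, and $\mathcal Z$ is the algebra of coinvariants of $B_\xi\to\mathfrak b$.

Thus $\mathcal Z$ is $G$-stable. Its weight spaces have dimension at most one, so $G$ fixes it. Its weights are even and divisible by $\ell$, so they pair trivially under $\chi$. For $z\in\mathcal Z^+$ we therefore have
$$\delta(zv_\lambda)=z_{(1)}S(z_{(3)})\otimes z_{(2)}v_\lambda\in\mathcal Z\otimes\mathcal Z^+v_\lambda .$$
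So the modules $\mathfrak bv_\lambda$ form a system for every $\lambda$. By Lemma \ref{L:system}, they compute $\brk K_c(\xi)$ when $\lambda=\lambda_c$.

Take a homogeneous basis of the $\OO$-subalgebra of $\mathfrak b$ generated by the $x_i$. By \eqref{E:YD}, the matrix entries of the crossings are $\chi(\lambda,\lambda)^{\pm1}$ times Laurent polynomials in $\xi^u,\xi^v$, with coefficients in $\OO$ independent of $c$. The pivot is monomial in $\xi^u,\xi^v$, and the framing correction cancels the powers of $\chi(\lambda,\lambda)$. Since $\xi$ and $\xi^{-1}$ are powers of $\zeta$, the lemma follows.
\end{proof}

The remaining computation is in the spirit of H.~Murakami's congruence \cite{Mu}, and uses the Laplace transform method of \cite{BBL}.

\begin{proof}[Proof of Theorem \ref{T5}]
Put $\hbar=\zeta-1$. The element $\tr g-s-s^{-1}$ is a unit of the local ring $\OO[s]/(s^\ell-1)$. So Lemma \ref{L:poly} gives $Q\in\OO[s,t]$ with
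$$Q(\zeta^u,\zeta^v)=\frac{\brk K_c}{D_g(u)^2D_g(v)^2}\Big|_{q=\xi}\qquad(c\in\mathcal A).$$
By Theorem \ref{T1}, $\brk K_c(\xi)\equiv\brk K_c(1)$ modulo $\hbar$. The core of the surgery is homotopic to the meridian, so $\tau(M,\rho)=\pm W_{K,\rho}(1)/(2-\tr g)$. Theorem \ref{T2} now gives $Q(1,1)\equiv\tau(M,\rho)^2$ modulo $\hbar$.

Define $\mathcal L(f)=\ell^{-1}\sum_{u,v\in\Z/\ell}\zeta^{-puv}f(\zeta^u,\zeta^v)$. By \eqref{E:d} and \eqref{E:Z},
$$Z_\xi=-\tfrac14\,\mathcal L\Big(\big((s-1)^2s^{\ell-1}-(t-1)^2t^{\ell-1}\big)^2\,Q\Big).$$
Let $\eta$ be the $\ell$-th root of unity with $\eta^p=\zeta$. Then
$$\mathcal L(s^it^j)=\eta^{ij}=\sum_{r\ge0}\binom{ij}{r}(\eta-1)^r .$$
The binomial coefficient has degree $r$ in each of $i$ and $j$. Taking finite differences, $\mathcal L\big((s-1)^a(t-1)^b\big)$ is divisible by $\hbar^{\max(a,b)}$, and
$$\mathcal L\big((s-1)^2(t-1)^2\big)\equiv2(\eta-1)^2\equiv2\hbar^2/p^2\pmod{\hbar^3}.$$
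Expand the argument of $\mathcal L$ in powers of $s-1$ and $t-1$. Every term has total degree at least $4$, so modulo $\hbar^3$ only $-2Q(1,1)(s-1)^2(t-1)^2$ contributes. Hence $Z_\xi\equiv\hbar^2Q(1,1)/p^2$, as claimed.

If $M$ is hyperbolic, a lift of its holonomy can be conjugated into $SL_2(\overline{\mathbb Q})$. The meridian normally generates $\pi_1(M)$, so it is loxodromic and thus strongly generic. The lift is acyclic \cite{MP}, so $\tau(M,\rho)$ is a unit of $\OO$ for large $\ell$.
\end{proof}

\end{document}
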